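\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HH}{\mathscr H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}

\begin{document}

\title[The quaternionic Monge-Amp\`ere operator on the Heisenberg group]
{The domain of definition and the sharp $L^p$ theory of the quaternionic Monge-Amp\`ere operator on the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

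\begin{abstract}
W. Wang constructed the quaternionic Monge-Amp\`ere measure of a continuous plurisubharmonic function on the $(4n+1)$-dimensional Heisenberg group, and proved a minimum principle for it. We remove the continuity assumption and characterize the largest class on which this measure can be defined so as to be continuous along decreasing sequences. It contains all locally bounded plurisubharmonic functions. We then show that the minimum principle is stable under $L^p$ perturbations if and only if $p>2+\frac1n$, and we solve the Dirichlet problem in exactly this range. The estimate is obtained by realizing the group as a hyperquadric of signature $(n,n)$ in $\mathbb C^{2n+1}$ and solving a complex Monge-Amp\`ere equation whose mass concentrates on it.
\end{abstract}
\maketitle

\section{Introduction}

Monge-Amp\`ere type operators built from horizontal vector fields were first studied for horizontally convex functions. Guti\'errez and Montanari \cite{GM} and Trudinger and Zhang \cite{TZ} attached measures to such functions on the Heisenberg group, and Bardi and Mannucci \cite{BM} solved Dirichlet problems in the viscosity sense. On the flat quaternionic space $\mathbb H^n$ much more is known. Alesker \cite{A} defined the quaternionic Monge-Amp\`ere measure of a continuous plurisubharmonic function. It was extended to locally bounded functions in \cite{WW} and to classes of Cegrell type in \cite{Wan}. Sroka \cite{S} solved the Dirichlet problem for densities in $L^p$, $p>2$, and showed that this range is optimal.

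Wang \cite{W1} brought the quaternionic operator to the \emph{Heisenberg group} $\HH=\mathbb R^{4n}\times\mathbb R$, whose product is
\[
(x,t)(y,s)=(x+y,\,t+s+2\langle x,y\rangle),\qquad \langle x,y\rangle=\sum_{l=1}^{2n}(x_{2l-1}y_{2l}-x_{2l}y_{2l-1}).
\]
Identify $x$ with the column $q\in\mathbb H^n$ with entries $q_l=x_{4l+1}+\bi x_{4l+2}+\bj x_{4l+3}+\bk x_{4l+4}$, $0\le l<n$. For $v\in\mathbb H^n$ let $X_v=\sum v_aX_a$ be the left invariant vector field equal to $(v,0)$ at the origin. An upper semicontinuous $L^1_{\rm loc}$ function is \emph{plurisubharmonic} (PSH) if it is subharmonic for $X_q^2+X_{q\bi}^2+X_{q\bj}^2+X_{q\bk}^2$ on the left cosets of each nonabelian subgroup of the form $\{(q\lambda,t):\lambda\in\mathbb H,\ t\in\mathbb R\}$. With $\overline{Q_l}=X_{4l+1}+\bi X_{4l+2}+\bj X_{4l+3}+\bk X_{4l+4}$, the \emph{horizontal quaternionic Hessian} is the hyperhermitian matrix
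\[
\Hess(u)=\left(\overline{Q_l}Q_mu+8\delta_{lm}\bi\,\partial_tu\right).
\]
It is encoded in the $2$-form $\triangle u=d_0d_1u$ of \cite{W1}. We identify forms of top degree with measures, so that $(\triangle u)^n=n!\det\Hess(u)\,dV$, where $\det$ is the Moore determinant and $dV$ is Lebesgue measure.

Write $\cP(\Omega)=PSH(\Omega)\cap C(\Omega)$. Theorem 1.1 of \cite{W1} says that $(\triangle u)^n$ extends to $\cP(\Omega)$ and is weakly continuous under locally uniform convergence. Theorem 1.3 of \cite{W1} is a minimum principle: if $u,v$ are continuous and PSH on a smoothly bounded domain and $(\triangle u)^n\le(\triangle v)^n$, then $u-v$ attains its minimum on the boundary. The first result was later extended to right-type groups \cite{W2}, still under uniform convergence. For $n\ge2$ we know of no earlier result on $\HH$ that defines the measure for discontinuous functions or solves the equation.

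Following B\l ocki \cite{B2}, let $\cD(\Omega)$ be the set of $u\in PSH(\Omega)$ for which there is a Radon measure, denoted by $(\triangle u)^n$, with the following property: whenever $G\subset\Omega$ is open and $u_j\in\cP(G)$ decrease to $u$, we have $(\triangle u_j)^n\to(\triangle u)^n$ weakly on $G$. Such sequences always exist locally (Lemma \ref{lem:reg}). Put $\beta=\triangle|x|^2$ and, for continuous PSH $u$,
\[
\cE_G(u)=\sum_{k=0}^{n-1}\int_G(1+|u|)^{n-k}(\triangle u)^k\wedge\beta^{n-k}.
\]

\begin{thm}\label{thm:domain}
Let $\Omega\subset\HH$ be open and $u\in PSH(\Omega)$. The following are equivalent.

(a) $u\in\cD(\Omega)$.

(b) For every open $G\subset\Omega$ and every sequence of smooth PSH functions $u_j$ decreasing to $u$ on $G$, the measures $(\triangle u_j)^n$ have locally uniformly bounded mass.

(c) Every point has a neighborhood $G$ on which some sequence $u_j\in\cP(G)$ decreases to $u$ with $\sup_j\cE_G(u_j)<\infty$.

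\noindent All locally bounded PSH functions belong to $\cD(\Omega)$. If $u_j\in PSH(\Omega)$ decrease to $u\in\cD(\Omega)$, then $u_j\in\cD(\Omega)$ and $(\triangle u_j)^n\to(\triangle u)^n$ weakly. For $n=2$, a PSH function $u$ belongs to $\cD(\Omega)$ if and only if $u,X_1u,\dots,X_8u\in L^2_{\rm loc}(\Omega)$.
\end{thm}

By (b), the construction cannot be carried beyond $\cD(\Omega)$. The theorem is the counterpart on $\HH$ of results of Bedford and Taylor \cite{BT2}, Cegrell \cite{C} and B\l ocki \cite{B2} in $\mathbb C^n$, and its proof adapts their arguments. Our second result extends the minimum principle to discontinuous functions and arbitrary bounded open sets, and makes it quantitative.

\begin{thm}[The $L^p$ minimum principle]\label{thm:min}
Let $\Omega\subset\HH$ be a nonempty bounded open set and $p>2+\frac1n$. There is $C=C(n,p,\Omega)$ with the following property. If $u,v$ are locally bounded PSH functions on $\Omega$, $0\le f\in L^p(\Omega)$, and
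\[
(\triangle u)^n\le(\triangle v)^n+f\,dV,\qquad \liminf_{\xi\to\partial\Omega}(u-v)(\xi)\ge0,
\]
then $u\ge v-C\|f\|_{L^p}^{1/n}$ on $\Omega$. For $p\le2+\frac1n$ there is no such constant, even for smooth $u$ and $v=0$.
\end{thm}

Call a bounded domain $\Omega$ \emph{B-regular} if every continuous function on $\partial\Omega$ extends to an element of $\cP(\Omega)\cap C(\overline\Omega)$. This condition is clearly necessary in the next theorem. Euclidean balls and gauge balls satisfy it.

\begin{thm}\label{thm:dir}
Let $\Omega$ be B-regular and $p>2+\frac1n$. For $\varphi\in C(\partial\Omega)$ and $0\le f\in L^p(\Omega)$ there is a unique $u\in\cP(\Omega)\cap C(\overline\Omega)$ such that
\[
(\triangle u)^n=f\,dV\ \text{ in }\Omega,\qquad u=\varphi\ \text{ on }\partial\Omega.
\]
The solutions for two sets of data satisfy $\|u_1-u_2\|_\infty\le\|\varphi_1-\varphi_2\|_\infty+C\|f_1-f_2\|_{L^p}^{1/n}$. There is $0\le f\in L^{2+1/n}(\Omega)$ for which the equation has no bounded PSH solution.
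\end{thm}

The same method gives a linear estimate of Aleksandrov type.

\begin{cor}\label{cor:abp}
Let $\Omega\subset\HH$ be bounded and open, $s>2n+1$, and $0\le g\in L^s(\Omega)$. For $\xi\in\Omega$ let $A(\xi)$ be a positive definite hyperhermitian matrix with $\det A(\xi)=1$. If $w\in C^2(\Omega)\cap C(\overline\Omega)$ and $\operatorname{Re}\tr(A\Hess(w))\ge-g$ almost everywhere, then
\[
\max_{\overline\Omega}w\le\max_{\partial\Omega}w+C(n,s,\Omega)\|g\|_{L^s}.
\]
\end{cor}

Neither continuity nor uniform ellipticity of $A$ is assumed. The threshold is half the homogeneous dimension $4n+2$, as for the SubLaplacian itself. For general real symmetric coefficients no exponent below $4n+2$ is possible \cite{DGN}. An Aleksandrov estimate was recently found for kinetic equations by a different method, with an exponent depending on the ellipticity constants (see \cite{L}).

On $\mathbb H^n$, Sroka compares the quaternionic operator with the complex one on $\mathbb C^{2n}$, following an idea of Dinew and Ko\l odziej \cite{DK}. We also use an auxiliary complex equation, but it has one more variable: $\HH$ is a real hypersurface of $\mathbb C^{2n+1}$ with Levi form of signature $(n,n)$. If the complex Monge-Amp\`ere mass of $U$ is carried by this hypersurface, its density is roughly the tangential determinant of $U$ times the jump of the normal derivative. The new point is that, because the Levi form is indefinite, this jump is itself bounded by the horizontal quaternionic Hessian. This produces the exponent $2n+1$. The argument gives the full range of Lebesgue exponents, but it does not decide whether a scale invariant Lorentz space estimate holds at $p=2+\frac1n$.

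Section 2 collects facts from \cite{W1} and constructs decreasing regularizations. Section 3 solves an obstacle problem. Theorem \ref{thm:domain} and a comparison principle are proved in Section 4. Section 5 contains the construction on the hyperquadric, and Section 6 deduces the remaining results from it.

\section{Plurisubharmonic functions and subsolutions}

\subsection{Preliminaries}
We write $|\xi|$ for the Euclidean norm of $\xi=(x,t)$ and $\|\xi\|=(|x|^4+t^2)^{1/4}$ for its gauge. Balls are Euclidean unless stated otherwise. We use the following facts from \cite[Sections 2--5]{W1}.

Sums, positive multiples, maxima and left translates of PSH functions are PSH. So is a decreasing limit which is in $L^1_{\rm loc}$, and so is the upper regularization of the supremum of a locally uniformly bounded family. The mollification $u^\e(\xi)=\int\chi_\e(\eta)u(\eta^{-1}\xi)\,dV(\eta)$ commutes with left invariant operators and preserves plurisubharmonicity. For real $u\in C^2$,
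\begin{equation}\label{eq:hess}
q^*\Hess(u)\,q=\left(X_q^2+X_{q\bi}^2+X_{q\bj}^2+X_{q\bk}^2\right)u,\qquad q\in\mathbb H^n,
\end{equation}
and $u$ is PSH if and only if $\Hess(u)\ge0$. The integral curves of $X_v$ are straight lines with constant velocity, so $X_v^2u$ is the Euclidean Hessian of $u$ evaluated on $X_v$. In particular convex functions are PSH, and $\Hess(|x|^2)=8I$.

Let $T=\triangle u_2\wedge\dots\wedge\triangle u_n$ with $u_i$ smooth and PSH. For smooth real $\varphi,w$ put $\gamma(\varphi,w)=\frac12(d_0\varphi\wedge d_1w+d_0w\wedge d_1\varphi)$. Then
\[
\triangle(\varphi w)=\varphi\triangle w+w\triangle\varphi+2\gamma(\varphi,w),\qquad
\triangle\Phi(w)=\Phi'(w)\triangle w+\Phi''(w)\gamma(w,w).
\]
We have $\gamma(w,w)\wedge T\ge0$, and $\triangle w\wedge T\ge0$ if $w$ is PSH. Hence for $\varphi\in C_0^\infty$ the measures $\pm\triangle\varphi\wedge T$ and $\gamma(\varphi,\varphi)\wedge T$ are at most $C_\varphi\,\beta\wedge T$. If $\varphi$ has compact support, Stokes' formula gives
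\begin{equation}\label{eq:parts}
\int\varphi\,\triangle w\wedge T=\int w\,\triangle\varphi\wedge T,\qquad \int\varphi\,\triangle\varphi\wedge T\le0.
\end{equation}
By \cite[Theorem 1.1]{W1} and polarization, $\triangle u_1\wedge\dots\wedge\triangle u_n$ is a nonnegative measure for $u_i\in\cP$, weakly continuous under locally uniform convergence. By mollification, \eqref{eq:parts} remains true when $u_i\in\cP$ and $\varphi,w$ are differences of elements of $\cP$.

\subsection{Decreasing regularization}
Monotonicity of $u^\e$ in $\e$ is left open in \cite{W1}. We avoid the question by using the familiar sup-convolution, formed with left translations:
\[
R_ku(\xi)=\sup_{\|\eta\|\le1/k}\left\{\max(u(\eta\xi),-k)-k^3\|\eta\|\right\}.
\]
The operator $R_k$ preserves order.

\begin{lem}\label{lem:reg}
Let $u\in PSH(\Omega)$ and let $G\Subset\Omega$ be open. For large $k$ we have $R_ku\in\cP(G)$, and $R_ku$ decreases to $u$. There is also a strictly decreasing sequence of smooth PSH functions on $G$ with limit $u$.
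\end{lem}

\begin{proof}
The sequence decreases, and its limit is $u$ by upper semicontinuity. Take $G\Subset G'\Subset\Omega$. Since $u$ is bounded above on $G'$, for large $k$ and $\xi\in G$ we have
\[
R_ku(\xi)=\sup_{\xi'\in G'}\left\{\max(u(\xi'),-k)-k^3\|\xi'\xi^{-1}\|\right\},
\]
because the terms with $\|\xi'\xi^{-1}\|>1/k$ are less than $-k$. This is the supremum of an equicontinuous family, so it is continuous. By its definition it is also a supremum of PSH functions, so it is PSH.

If continuous PSH functions $v_i$ decrease to $u$ near $\overline G$, choose $\e_i$ with $|v_i^{\e_i}-v_i|<2^{-i-2}$ on $\overline G$. Then
\begin{equation}\label{eq:smooth}
v_i^{\e_i}+2^{-i}
\end{equation}
is smooth and PSH, and decreases strictly to $u$.
\end{proof}

A smooth PSH function satisfies $\triangle_bu=\sum X_a^2u\ge0$. It therefore satisfies the sub-mean value inequality over gauge balls, whose kernel is positive almost everywhere \cite[Section 2.3]{W1}. By Lemma \ref{lem:reg} the inequality holds for every PSH function. Thus PSH functions are $\triangle_b$-subharmonic, which answers a question in \cite[Remark 2.1]{W1}. In particular they obey the strong maximum principle, and two of them which agree almost everywhere are equal.

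\subsection{Subsolutions}
Let $SL(n,\mathbb H)$ be the group of quaternionic matrices $E$ with $\det(E^*E)=1$, and put
\[
L_Eu=\tfrac1n\tr\left(E^*\Hess(u)E\right).
\]
By \eqref{eq:hess}, $L_E$ is a sum of squares of left invariant vector fields. Diagonalization and the arithmetic-geometric mean inequality show that, for a hyperhermitian matrix $M$ and $c\ge0$,
\begin{equation}\label{eq:amgm}
\tfrac1n\tr(E^*ME)\ge c\ \text{ for all }E\in SL(n,\mathbb H)\iff M\ge0\text{ and }\det M\ge c^n.
\end{equation}
For $0\le g\in L^n_{\rm loc}(G)$, let $\cS_g(G)$ be the set of $u\in C(G)$ such that $L_Eu\ge g$ in the sense of distributions for all $E\in SL(n,\mathbb H)$. This condition is local and is preserved by locally uniform limits. Note that $|x|^2\in\cS_8$.

\begin{lem}\label{lem:sub}
(1) $\cS_0(G)=\cP(G)$, and $(\triangle u)^n\ge n!\,g^ndV$ for $u\in\cS_g(G)$.

(2) Let $g$ be continuous. On relatively compact open sets, each $u\in\cS_g(G)$ is a uniform limit of smooth elements of $\cS_g$. The class $\cS_g(G)$ is closed under taking the maximum of two functions.
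\end{lem}

\begin{proof}
If $u\in\cP$, then $L_Eu^\e\ge0$, so $u\in\cS_0$. If $u\in\cS_g$, then $L_Eu^\e\ge g^\e$. By \eqref{eq:amgm}, $u^\e$ is PSH and $\det\Hess(u^\e)\ge(g^\e)^n$. Letting $\e\to0$ proves (1).

If $g$ is continuous and $\delta>0$, then $u^\e+\delta|x|^2\in\cS_g$ on a given relatively compact set for small $\e$. For smooth $u,v\in\cS_g$, the chain rule and convexity give $\lambda^{-1}\log(e^{\lambda u}+e^{\lambda v})\in\cS_g$. This function tends uniformly to $\max(u,v)$ as $\lambda\to\infty$, and (2) follows.
\end{proof}

\section{Envelopes of subsolutions}

On a bounded convex domain whose boundary contains no segment, continuous boundary values have a continuous convex extension \cite[Theorem 1.5.2]{G}. Such domains are therefore B-regular. They include balls and gauge balls.

On a B-regular domain $\Omega$, extend $-|x|^2$ from $\partial\Omega$ to a continuous PSH function and add $|x|^2$. We obtain $\varrho\in\cS_8(\Omega)\cap C(\overline\Omega)$ with $\varrho=0$ on $\partial\Omega$. By the strong maximum principle $\varrho<0$ in $\Omega$.

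\begin{prop}\label{prop:env}
Let $\Omega$ be B-regular, $h\in C(\overline\Omega)$ and $0\le g\in C^\infty(\HH)$. Then
\[
u=P_gh:=\sup\{w\in\cS_g(\Omega):w\le h\}
\]
belongs to $\cS_g(\Omega)\cap C(\overline\Omega)$, equals $h$ on $\partial\Omega$, and satisfies $(\triangle u)^n=n!\,g^ndV$ on $\{u<h\}$.
\end{prop}

We first treat a smooth case by the method of second differences of Bedford and Taylor \cite{BT1}. Left translations take the place of their automorphisms of the ball.

\begin{lem}\label{lem:env}
Let $g$ be as above, let $G$ be bounded and open, and let $v\le h$ be smooth near $\overline G$. Suppose that $v\in\cS_g(G)$ and that $h=v$ outside a compact set $K\subset G$. Then $u=\sup\{w\in\cS_g(G):w\le h\}$ belongs to $\cS_g(G)$, and $(\triangle u)^n=n!\,g^ndV$ on $\{u<h\}$.
\end{lem}

\begin{proof}
We have $v\le u\le h$. Fix an open set $G_1$ with $K\subset G_1\Subset G$, and fix $R$ such that $b=|x|^2-R^2\le-1$ on $G$. For $\eta=(y,s)$ and $\xi=(x,t)$,
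\begin{equation}\label{eq:transl}
\eta^{\pm1}\xi=\xi\pm(y,\,s+2\langle y,x\rangle).
\end{equation}
Let $w$ be a competitor in the supremum and let $\eta$ be small. By Taylor's formula for $g$ and $h$, there is a constant $A$, independent of $w$ and $\eta$, such that
\[
w_1(\xi)=w(\eta\xi)+A|\eta|\,b,\qquad w_2(\xi)=\tfrac12\left(w(\eta\xi)+w(\eta^{-1}\xi)\right)+A|\eta|^2b
\]
belong to $\cS_g(G_1)$ and are at most $h$. They are at most $v$ on $G_1\setminus K$. So $\max(w_i,v)$, extended by $v$, is a competitor, and $w_i\le u$. The competitors are closed under maxima, so taking the supremum over $w$ gives
\[
u(\eta\xi)\le u(\xi)+C|\eta|,\qquad u(\eta\xi)+u(\eta^{-1}\xi)\le2u(\xi)+C|\eta|^2\qquad(\xi\in G_1).
\]
The linear map $(y,s)\mapsto(y,s+2\langle y,x\rangle)$ has a uniformly bounded inverse. By \eqref{eq:transl}, $u$ is therefore locally Lipschitz and semiconcave in the Euclidean sense. By Dini's theorem it is a locally uniform limit of competitors, so $u\in\cS_g(G)$.

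The Euclidean Hessian $D^2u$ is a matrix of measures which is locally bounded above by $CI\,dV$. The same is true of its horizontal restriction $\frac12(X_aX_b+X_bX_a)u$, whose trace $\triangle_bu$ is nonnegative. Hence this restriction, and with it $\Hess(u)$, is in $L^\infty_{\rm loc}$. Since $\Hess(u^\e)\to\Hess(u)$ in $L^n_{\rm loc}$, we get $(\triangle u)^n=n!\det\Hess(u)\,dV$. Moreover $\Hess(u)\ge0$ and $\det\Hess(u)\ge g^n$ almost everywhere.

By Aleksandrov's theorem \cite[Section 6.4]{EG}, at almost every $\xi_0$ the function $u$ has a second order Taylor polynomial $\pi$, whose Hessian is the density of the absolutely continuous part of $D^2u$. Thus $\Hess(\pi)(\xi_0)=\Hess(u)(\xi_0)\ge0$ for almost every $\xi_0$. Suppose that at such a point $u<h$ and $\det\Hess(\pi)>g^n$. Choose $\delta>0$ small and then $r>0$ small. On the ball $|\xi-\xi_0|<r$ the function
\[
\pi_1=\pi+\delta\left(r^2/2-|\xi-\xi_0|^2\right)
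\]
belongs to $\cS_g$ and is less than $h$, and it is less than $u$ near the boundary sphere. So $\max(u,\pi_1)$, extended by $u$, is a competitor. This contradicts $\pi_1(\xi_0)>u(\xi_0)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:env}]
Let $v_0\in\cP(\Omega)\cap C(\overline\Omega)$ equal $h$ on $\partial\Omega$, and let $\e>0$. For large $A$ the function $v=v_0-\e+A\varrho$ is a competitor. The set $K=\{h-v\ge2\e\}$ is compact in $\Omega$, and $h-2\e\le u\le h$ outside $K$. This gives the boundary values.

Let $G\Subset\Omega$ be any open set containing $K$, and take $\zeta\in C_0^\infty(G)$ with $0\le\zeta\le1$ and $\zeta=1$ on $K$. Near $\overline G$ choose smooth functions $v'\in\cS_g$ and $d\ge0$ with $|v'-v|\le\e$ and $|d-(h-v)|\le\e$. Then $h'=v'+\zeta d$ satisfies $|h'-h|\le3\e$ on $G$. Let $u'$ be the envelope of $h'$ given by Lemma \ref{lem:env}.

If $w$ is a competitor for $u$, then $w-3\e$ is one for $u'$. Conversely $\max(u'-3\e,v)$ equals $v$ outside $\supp\zeta$ and extends to a competitor for $u$. Hence $|u-u'|\le3\e$ on $G$. Letting $\e\to0$ while $G$ exhausts $\Omega$, we get $u\in\cS_g(\Omega)$. On a compact subset of $\{u<h\}$ we have $u'<h'$ for small $\e$, so the equation passes to the limit.
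\end{proof}

\section{The Monge-Amp\`ere measure of a discontinuous function}

\subsection{Estimates of Chern-Levine-Nirenberg type}
Part (2) of the next lemma is a version of an inequality of B\l ocki \cite{B1}.

\begin{lem}\label{lem:ibp}
Let $G$ be bounded and open, and let $u,v,h\in\cP(G)$.

(1) If $u\le v$, with equality outside a compact set, then $\int_Gh\,[(\triangle v)^n-(\triangle u)^n]\ge0$.

(2) If $\{h-v\ge\delta\}$ is compact for every $\delta>0$, then for $0\le k<n$
\[
\int_G(h-v)_+^{n-k}(\triangle v)^k\wedge\beta^{n-k}\le C(n,G)\int_{\{v<h\}}(\triangle v)^n.
\]
\end{lem}

\begin{proof}
(1) By \eqref{eq:parts} the integral equals $\sum_{k=0}^{n-1}\int(v-u)\,\triangle h\wedge(\triangle u)^k\wedge(\triangle v)^{n-1-k}$.

(2) Suppose $|x|\le R$ on $G$. Let $\Phi\in C^\infty(\mathbb R)$ be convex and vanish near $(-\infty,0]$, and let $T$ be a product of $n-1$ factors $\triangle v$ or $\beta$. For smooth $h,v$ we have $\triangle\Phi(h-v)\wedge T\ge-\Phi'(h-v)\triangle v\wedge T$. Hence
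\[
\int\Phi(h-v)\,\beta\wedge T=\int(|x|^2-R^2)\,\triangle\Phi(h-v)\wedge T\le R^2\int\Phi'(h-v)\,\triangle v\wedge T.
\]
By mollification the inequality between the outer terms holds for continuous $h,v$. Take $\Phi$ with $\Phi^{(n-k)}$ nondecreasing and at most $1$, and apply the inequality to $\Phi,\Phi',\dots,\Phi^{(n-k-1)}$ in turn. Then let $\Phi^{(n-k)}$ increase to the indicator function of $(0,\infty)$.
\end{proof}

\begin{lem}\label{lem:cln}
Let $K$ be a compact subset of an open set $G$. If $u,v\in\cP(G)$, $u\le v\le0$ and $u\le-1$, then
\[
\cE_K(v)+\int_K(\triangle v)^n\le C(n,K,G)\,\cE_G(u).
\]
\end{lem}

\begin{proof}
We bound the left side by the energy of $u$ on a fixed compact subset of $G$, so by mollification we may assume $u,v$ smooth. Let $T$ be a product of $n-1$ factors $\triangle u$, $\triangle v$ or $\beta$, and let $K'$ be a compact neighborhood of $K$. We claim that for integers $r\ge0$
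\begin{equation}\label{eq:step}
\int_K|u|^r\triangle v\wedge T\le C\int_{K'}\left(r|u|^r\triangle u+|u|^{r+1}\beta\right)\wedge T.
\end{equation}
Let $\zeta$ be a cutoff function equal to $1$ on $K$ and supported in the interior of $K'$. We have
\[
-\triangle(\zeta|u|^r)=r\zeta|u|^{r-1}\triangle u-r(r-1)\zeta|u|^{r-2}\gamma(u,u)+2r|u|^{r-1}\gamma(\zeta,u)-|u|^r\triangle\zeta .
\]
After wedging with $T$, the second term is nonpositive, and $2\gamma(\zeta,u)$ is at most $|u|\gamma(\zeta,\zeta)+|u|^{-1}\gamma(u,u)$. Since $0\le-v\le|u|$, \eqref{eq:parts} gives
\[
\int\zeta|u|^r\triangle v\wedge T\le C\int_{\supp\zeta}\left(r|u|^r\triangle u+r|u|^{r-1}\gamma(u,u)+|u|^{r+1}\beta\right)\wedge T.
\]
For the middle term use $r|u|^{r-1}\gamma(u,u)=\frac1{r+1}\triangle|u|^{r+1}+|u|^r\triangle u$. Multiply by a second cutoff function, equal to $1$ on $\supp\zeta$ and supported in $K'$, and apply \eqref{eq:parts} again. This proves \eqref{eq:step}.

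Let $I_{j,l}$ denote the integral of $|u|^r(\triangle v)^j\wedge(\triangle u)^l\wedge\beta^r$ over a compact set, where $r=n-j-l$. For $j\ge1$, \eqref{eq:step} bounds $I_{j,l}$ by integrals over a slightly larger set: by $C(I_{j-1,l+1}+I_{j-1,l})$ if $r\ge1$, and by $CI_{j-1,l}$ if $r=0$. Every term on the right has $r\ge1$. By induction each $I_{j,0}$, $0\le j\le n$, is at most $C\sum_{l<n}I_{0,l}$. Since $1+|v|\le2|u|$, the lemma follows.
\end{proof}

\subsection{The domain of definition}

\begin{proof}[Proof of Theorem \ref{thm:domain}]
Clearly (a) implies (b). Below, $B'\Subset B\Subset\Omega$ are small balls about a given point, $\zeta\in C_0^\infty(B)$ satisfies $0\le\zeta\le1$ and $\zeta=1$ on $B'$, and $K=\supp\zeta$. Envelopes $P_0$ are taken on $B$.

(b)$\Rightarrow$(c). Let smooth PSH functions $u_j$ decrease strictly to $u$ near $\overline B$. For $k>j$ put
\[
v_{jk}=P_0\left(\zeta u_k+(1-\zeta)u_j\right).
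\]
Then $u_k\le v_{jk}\le u_j$, $v_{jk}=u_k$ on $B'$, and $v_{jk}=u_j$ on $\partial B$. By Proposition \ref{prop:env}, $(\triangle v_{jk})^n=0$ on $\{v_{jk}<u_j\}\setminus K$. Lemma \ref{lem:ibp} (2) gives
\begin{equation}\label{eq:nec}
\int_{B'}(u_j-u_k)^{n-l}(\triangle u_k)^l\wedge\beta^{n-l}\le C\int_K(\triangle v_{jk})^n,\qquad0\le l<n.
\end{equation}
Suppose that for every $j$ the right side is unbounded in $k$. Then there are $j_1<j_2<\cdots$ such that $v_i=v_{j_ij_{i+1}}$ has mass at least $i$ on $K$. Since $u_{j_{i+1}}\le v_i\le u_{j_i}$, the $v_i$ decrease to $u$. With $\e_i$ small enough, the smooth sequence \eqref{eq:smooth} contradicts (b) on a neighborhood of $K$.

So the right side of \eqref{eq:nec} is bounded in $k$ for some $j$. On $B'$ the function $u_j$ is bounded and $u_j-u_k\ge u_j-u_{j+1}\ge c>0$. Hence $1+|u_k|\le C(u_j-u_k)$ for all $k>j$, and $\sup_{k>j}\cE_{B'}(u_k)<\infty$.

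(c)$\Rightarrow$(a). Let $u_j$ be the sequence in (c), and let $v_j$ be any sequence of continuous PSH functions decreasing to $u$ near the same point. Choose $B$ so that both are defined near $\overline B$. Subtracting a constant, we may assume $u_1,v_1\le-1$ on $\overline B$. Put
\[
\tilde u_j=P_0(\zeta u_j),\qquad\tilde v_j=P_0(\zeta v_j).
\]
These functions vanish on $\partial B$ and equal $u_j$ and $v_j$, respectively, on $B'$. They are negative in $B$ by the strong maximum principle, so their Monge-Amp\`ere measures are carried by $K$. Since $u_j\le\tilde u_j\le0$, Lemma \ref{lem:cln} shows that the total masses of $(\triangle\tilde u_j)^n$ are bounded.

Let $h\le0$ be smooth and PSH near $\overline B$, and set
\[
a_j=\int_B(-h)(\triangle\tilde u_j)^n,\qquad b_j=\int_B(-h)(\triangle\tilde v_j)^n.
\]
Fix $j$ and $\e>0$. By Dini's theorem $v_k\le u_j+\e$ on $K$ for all large $k$, and then $\tilde v_k\le\tilde u_j+\e$. So $w=\max(\tilde v_k,\tilde u_j-\e)$ satisfies $|w-\tilde u_j|\le\e$. Also $w\ge\tilde v_k$, with equality near $\partial B$. Lemma \ref{lem:ibp} (1) gives $\int_B(-h)(\triangle w)^n\le b_k$. Let $\e\to0$, with $k\to\infty$ along a subsequence realizing $\liminf b_k$. We obtain $a_j\le\liminf b_k$. In the same way $b_j\le\liminf a_k$. Thus both sequences converge to the same finite limit.

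Every $\varphi\in C_0^\infty(B')$ is the difference of two such functions $h$, namely $\varphi+A(|x|^2-R^2)$ and $A(|x|^2-R^2)$ with $A,R$ large. Hence $(\triangle u_j)^n$ and $(\triangle v_j)^n$ have the same weak limit on $B'$. These local limits do not depend on the sequence, so they patch together to a measure with the property required in (a).

Next let $u\in\cD(\Omega)$ and let $v\ge u$ be PSH. With $u_j$ as in (c), the functions $\max(R_jv,u_j)$ decrease to $v$. After subtracting a constant, Lemma \ref{lem:cln} bounds their energies locally. So $v\in\cD(\Omega)$. Applied locally with $u$ constant, this shows that locally bounded PSH functions belong to $\cD(\Omega)$.

Let $u_j\in PSH(\Omega)$ decrease to $u\in\cD(\Omega)$. We have just seen that $u_j\in\cD(\Omega)$. Given a test function $\varphi$, choose $k_1<k_2<\cdots$ with $|\int\varphi\,[(\triangle R_{k_j}u_j)^n-(\triangle u_j)^n]|<1/j$. The continuous functions $R_{k_j}u_j$ decrease to $u$ near $\supp\varphi$. Therefore $\int\varphi(\triangle u_j)^n\to\int\varphi(\triangle u)^n$.

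Finally let $n=2$. We work locally, with all functions at most $-1$. For smooth PSH $v$, the measure $\triangle v\wedge\beta$ is a constant multiple of $\triangle_bv\,dV$, and
\[
\int\zeta|v|\,\triangle_bv\,dV=\int\zeta\sum_a(X_av)^2dV-\frac12\int v^2\triangle_b\zeta\,dV.
\]
So local bounds for $\cE(v)$ are equivalent to local $L^2$ bounds for $v$ and the $X_av$. By mollification this holds for $v\in\cP$ as well. Thus (c) implies $u,X_au\in L^2_{\rm loc}$. Conversely, if $u,X_au\in L^2_{\rm loc}$, the energies of $u^\e$ are locally bounded. By Lemma \ref{lem:cln} so are those of $\max(R_ku,u^\e)$, uniformly in $k$ and $\e$. Since $u^\e\le(R_ku)^\e$, these functions tend locally uniformly to $R_ku$ as $\e\to0$. Hence the sequence $R_ku$ satisfies (c).
\end{proof}

\subsection{The comparison principle}
By decreasing approximation, locally bounded PSH functions satisfy
\begin{equation}\label{eq:super}
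(\triangle(u+v))^n\ge(\triangle u)^n+(\triangle v)^n.
\end{equation}
We also need the following analogue of a convergence theorem in \cite{BT2}.

\begin{lem}\label{lem:conv}
If $u_j\downarrow u$ and $\phi_j\downarrow\phi$, all functions being PSH and locally bounded, then $\phi_j(\triangle u_j)^n\to\phi(\triangle u)^n$ weakly.
\end{lem}

\begin{proof}
We may work near the closure of a ball $B=\{\sigma<0\}$, $\sigma=|\xi-\xi_0|^2-r^2$, with all functions at most $-1$. Put $\mu_j=(\triangle\max(u_j,A\sigma))^n$ and $\mu=(\triangle\max(u,A\sigma))^n$ on $B$. For large $A$ these are the original measures on a fixed neighborhood of $\xi_0$. They all agree near $\partial B$, so $\mu_j\to\mu$ against functions in $C(\overline B)$.

Apply Lemma \ref{lem:ibp} (1) to $\max(R_ku,A\sigma)\le\max(R_ku_j,A\sigma)$ with $h=R_l\phi_j$. Letting $k\to\infty$ and then $l\to\infty$ gives
\begin{equation}\label{eq:upper}
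\int_B(-\phi_j)\,d\mu_j\le\int_B(-\phi_j)\,d\mu\le\int_B(-\phi)\,d\mu.
\end{equation}
Let $\theta\in C(\overline B)$, $0\le\theta\le1$. For $j\ge i$ we have $-\phi_j\ge-R_l\phi_i$, and the right side is continuous. Letting $j$, $l$ and $i$ tend to infinity in this order, we get
\[
\liminf_j\int_B\theta(-\phi_j)\,d\mu_j\ge\int_B\theta(-\phi)\,d\mu.
\]
The same holds for $1-\theta$. Together with \eqref{eq:upper}, this forces convergence.
\end{proof}

\begin{prop}\label{prop:comp}
Let $u,v$ be locally bounded PSH functions on a bounded open set $\Omega$. If $(\triangle u)^n\le(\triangle v)^n$ and $\liminf_{\xi\to\partial\Omega}(u-v)\ge0$, then $u\ge v$.
\end{prop}

\begin{proof}
Let $v'=v+\delta(|x|^2-R^2)$, where $\delta>0$ and $|x|^2-R^2\le-1$ on $\Omega$. Put $m=\max(u,v')$. Then $m-u$ has compact support, and we work on a relatively compact neighborhood of it. For large $k$, $R_km-R_ku$ is supported in a fixed compact subset of this neighborhood. By the second part of \eqref{eq:parts},
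\[
\int(R_km-R_ku)\left[(\triangle R_km)^n-(\triangle R_ku)^n\right]\le0.
\]
Lemma \ref{lem:conv} gives $\int(m-u)(\triangle m)^n\le\int(m-u)(\triangle u)^n$.

Put $m_k=\max(u,R_kv')$. The set $\{u<R_kv'\}$ is open, so $(m_k-u)(\triangle m_k)^n=(m_k-u)(\triangle R_kv')^n$. By Lemma \ref{lem:conv} again, $(m-u)(\triangle m)^n=(m-u)(\triangle v')^n$. By \eqref{eq:super} we have $(\triangle v')^n\ge(\triangle u)^n+\delta^n\beta^n$. Combining these facts yields $\int(m-u)\beta^n\le0$. So $m=u$ almost everywhere, hence everywhere. Now let $\delta\to0$.
\end{proof}

\section{The Heisenberg group as a hyperquadric}

Put $N=2n+1$. This section is devoted to the following result.

\begin{prop}\label{prop:barrier}
Let $\Omega\subset\HH$ be bounded and open, and let $s>N$. For every $0\le g\in L^s(\Omega)$ there is $\psi\in\cS_g(\Omega)\cap C(\overline\Omega)$ with
\[
-C(n,s,\Omega)\,\|g\|_{L^s}\le\psi\le0.
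\]
\end{prop}

\subsection{Complex plurisubharmonic functions near the hyperquadric}
Regard $\mathbb H^n$ as a complex vector space under right multiplication by $\mathbb C=\mathbb R+\mathbb R\bi$. Complex coordinates are given by $q_l=z_l+\bj z_{n+l}$, that is,
\[
z_l=x_{4l+1}+\bi x_{4l+2},\qquad z_{n+l}=x_{4l+3}-\bi x_{4l+4}.
\]
Consider the Hermitian form $\ell(z,z')=\sum_{l=0}^{n-1}(\bar z_lz_l'-\bar z_{n+l}z_{n+l}')$. Right multiplication by $\bj$ sends $(z_l,z_{n+l})$ to $(-\bar z_{n+l},\bar z_l)$. We have
\begin{equation}\label{eq:levi}
\langle z,z'\rangle=\operatorname{Im}\ell(z,z'),\qquad\ell(v\bj,v\bj)=-\ell(v,v).
\end{equation}
Identify $(z,t,\rho)\in\HH\times\mathbb R$ with $(z,w)\in\mathbb C^N$ by
\[
w=t+\bi\,(\rho-\ell(z,z)).
\]
This preserves Lebesgue measure, and $\HH$ becomes the hyperquadric $\{\rho=0\}$. The fields $X_v$ act on functions on $\mathbb C^N$ with $\rho$ held fixed. Put $D_v=\frac14(X_v^2+X_{v\bi}^2)$, and let $\mathcal CU(a)=\sum U_{j\bar k}a_j\bar a_k$ be the complex Hessian form of $U$.

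By \eqref{eq:levi}, for $\lambda\in\mathbb C$ the point $((z,t)(v\lambda,0),\rho)$ has complex coordinates
\[
\left(z+v\lambda,\ w-2\bi\,\ell(z,v)\lambda-\bi\,\ell(v,v)|\lambda|^2\right).
\]
Evaluate $U$ at this point and apply $\partial_\lambda\partial_{\bar\lambda}$ at $\lambda=0$. We obtain
\begin{equation}\label{eq:key}
D_vU=\mathcal CU(\hat v)-\ell(v,v)\,U_\rho,\qquad\hat v=(v,-2\bi\,\ell(z,v)).
\end{equation}
In particular $D_vU$ is a Hermitian form in $v$.

\begin{lem}\label{lem:split}
Let $E\in SL(n,\mathbb H)$ and $D=\frac n4L_E$. There are a number $\tau\ge n$ and a splitting $D=D^++D^-$ into formally self-adjoint operators on $\HH$ with the following property. Every smooth function $U$ which is plurisubharmonic in the complex sense on an open subset of $\mathbb C^N$ satisfies
\begin{gather}
-D^+U\le\tau\,U_\rho\le D^-U,\label{eq:normal}\\
DU+\tfrac\e4(U_{tt}+U_{\rho\rho})\ge N\left(\e\det(U_{j\bar k})\right)^{1/N}\qquad(\e>0).\label{eq:det}
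\end{gather}
In particular $DU\ge0$, so the restriction of $U$ to $\HH$ is PSH.
\end{lem}

\begin{proof}
Let $v_1,\dots,v_{2n}$ be the columns of $E$ together with their right multiples by $\bj$. By \eqref{eq:hess}, $D=\sum_AD_{v_A}$. By \eqref{eq:levi}, $\sum_A\ell(v_A,v_A)=0$. The $v_A$ are the columns of $E$ viewed as a complex matrix. Its determinant has modulus $1$, because $E$ is a product of two unitary matrices and a positive diagonal matrix of determinant $1$.

These three properties survive if the matrix $(v_A)$ is multiplied on the right by a complex unitary matrix. So we may assume that the Gram matrix $(\ell(v_A,v_B))$ is diagonal, with entries $\lambda_A$. Then $\sum\lambda_A=0$ and $\prod|\lambda_A|=1$. Put
\[
D^\pm=\sum_{\pm\lambda_A>0}D_{v_A},\qquad\tau=\sum_{\lambda_A>0}\lambda_A=\frac12\sum_A|\lambda_A|\ge n.
\]
Summing \eqref{eq:key} over each group of indices and using $\mathcal CU\ge0$ gives \eqref{eq:normal}.

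Summing over all indices gives $DU=\sum_A\mathcal CU(\hat v_A)$. Also $\frac\e4(U_{tt}+U_{\rho\rho})=\mathcal CU((0,\sqrt\e))$. The matrix with columns $\hat v_1,\dots,\hat v_{2n},(0,\sqrt\e)$ has determinant of modulus $\sqrt\e$. So the left side of \eqref{eq:det} is the trace of a nonnegative Hermitian matrix with determinant $\e\det(U_{j\bar k})$. The arithmetic-geometric mean inequality proves \eqref{eq:det}.
\end{proof}

\subsection{An auxiliary complex Monge-Amp\`ere equation}
We use two known results on a ball $\mathbb B\subset\mathbb C^N$.

(I) \cite{CKNS} For each positive $F\in C^\infty(\overline{\mathbb B})$ there is a plurisubharmonic $U_F\in C^\infty(\overline{\mathbb B})$ which vanishes on $\partial\mathbb B$ and whose complex Hessian has determinant $F$.

(II) \cite{ACKPZ} There are $\alpha,C>0$ such that $\int_{\mathbb B}e^{-\alpha U_F}\le C$ whenever $\int_{\mathbb B}F\le1$. By homogeneity, $\|U_F\|_{L^m(\mathbb B)}\le C_m(\int_{\mathbb B}F)^{1/N}$ for all $F$ and all $m<\infty$.

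Fix a bounded open set $G\subset\HH$. Choose $R$ with $G\times[-2,2]\subset\{|z|\le R,\ |w|\le R\}$, and let $\mathbb B$ be the ball of radius $4R$ about $0$. The next lemma is a form of Ko\l odziej's estimate \cite{K}. See \cite{V} for related results on measures carried by real submanifolds. We give a proof because we need uniformity as the mass concentrates.

\begin{lem}\label{lem:unif}
Let $r>1$ and $F=1+\kappa(\rho)k(z,t)$. Assume that $\kappa\ge0$ is smooth and supported in $[-2,2]$ with $\int\kappa\le4$, and that $0\le k\in C_0^\infty(G)$ with $\|k\|_{L^r}\le1$. Then $-C\le U_F\le0$, where $C$ depends only on $n,r,R$.
\end{lem}

\begin{proof}
Let $W\le0$ be subharmonic on the disc $|w|<3R$. On $|w|<2R$ it is the sum of a harmonic function and the logarithmic potential of its Riesz measure on that disc. The mass of this measure, and the size of the harmonic part on $|w|\le R$, are at most $C\|W\|_{L^1}$. The logarithm lies in $L^m$ on segments for every finite $m\ge1$. Hence for every horizontal segment $I\subset\{|w|\le R\}$,
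\[
\int_I|W|^mdt\le C\|W\|_{L^1}^m\le C'\int_{|w|<3R}|W|^m.
\]
Now let $W=U_{F'}$ for any positive $F'\in C^\infty(\overline{\mathbb B})$. Apply this inequality for fixed $z$ and integrate in $z$. We get $\|W(\cdot,\rho)\|_{L^m(G)}\le C\|W\|_{L^m(\mathbb B)}$ for $|\rho|\le2$. Let $\mu$ be the measure with density $F$ on $\mathbb B$, and take $m=2Nr/(r-1)$. H\"older's inequality on each level set of $\rho$, followed by (II), gives
\begin{equation}\label{eq:trace}
\int_{\mathbb B}|W|^{2N}d\mu\le C\|W\|_{L^m(\mathbb B)}^{2N}\le C\Big(\int_{\mathbb B}F'\Big)^2.
\end{equation}

Write $U=U_F$. For $a>0$ let $K_a=\{U\le-a\}$ and $\nu(a)=\mu(K_a)$. Given $\delta>0$, choose $F'$ with $F'>F$ on the compact set $K_a$ and $\int F'\le\nu(a)+\delta$. Then $W\le U+a$. Indeed, a negative minimum of $U+a-W$ would be attained at a point of $K_a$, and comparing Hessians there would give $F\ge F'$. So $|W|\ge b$ on $K_{a+b}$. Letting $\delta\to0$ in \eqref{eq:trace}, we obtain
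\[
b^{2N}\nu(a+b)\le C\,\nu(a)^2\qquad(a,b>0).
\]
Since $\nu\le\mu(\mathbb B)\le C$, De Giorgi's iteration lemma shows that $\nu(a_0)=0$ for some $a_0=a_0(n,r,R)$. As $F>0$, this means $U\ge-a_0$.
\end{proof}

\subsection{Construction of the subsolution}

\begin{proof}[Proof of Proposition \ref{prop:barrier}]
Fix a bounded open set $G\supset\overline\Omega$. Suppose first that $0\le g\in C_0^\infty(G)$ and $\|g\|_{L^s(G)}=1$. Take $\theta\in C_0^\infty((-2,2))$ with $0\le\theta\le1$ and $\theta=1$ on $[-1,1]$. For $0<\e<1$ let $U_\e$ be the solution in (I) with
\[
F=1+\e^{-1}\theta(\rho/\e)\,g^N.
\]
Lemma \ref{lem:unif} with $r=s/N$ gives $-C\le U_\e\le0$, with $C$ independent of $\e$ and $g$. Along some sequence $\e\to0$, the functions $U_\e(\cdot,0)$ converge weak-$*$ in $L^\infty(G)$ to a function $\psi_0$ with $-C\le\psi_0\le0$. We show that $L_E\psi_0\ge g$ for every $E\in SL(n,\mathbb H)$.

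Fix $E$ and use the notation of Lemma \ref{lem:split}. For $\varphi\in C_0^\infty(G)$ put
\[
m_\varphi(\rho)=\int_GU_\e(\xi,\rho)\,\varphi(\xi)\,dV(\xi).
\]
If $\varphi\ge0$, then \eqref{eq:normal} gives
\begin{equation}\label{eq:m}
-m_{D^+\varphi}(\rho)\le\tau\,m_\varphi'(\rho)\le m_{D^-\varphi}(\rho),\qquad|\rho|\le1.
\end{equation}
So $m_\varphi'$ is bounded independently of $\e$. Every real test function is a difference of two nonnegative ones. Therefore, for every real test function $\varphi$,
\begin{equation}\label{eq:lip}
m_\varphi(\rho)=m_\varphi(0)+O(\e)\qquad(|\rho|\le\e),
\end{equation}
with a constant that may depend on $\varphi$ and $E$.

For $|\rho|\le\e$ the right side of \eqref{eq:det} is at least $Ng$. Multiply \eqref{eq:det} by $\varphi\ge0$, integrate over $G$, and average over $|\rho|\le\e$. The term with $U_{tt}$ contributes the average of $\frac\e4m_{\varphi_{tt}}$, which is $O(\e)$. Using \eqref{eq:lip} for $D\varphi$, we get
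\[
N\int g\varphi\,dV\le m_{D\varphi}(0)+\frac18\left(m_\varphi'(\e)-m_\varphi'(-\e)\right)+O(\e).
\]
Now use the upper bound in \eqref{eq:m} at $\rho=\e$ and the lower bound at $\rho=-\e$. By \eqref{eq:lip},
\[
\tau\left(m_\varphi'(\e)-m_\varphi'(-\e)\right)\le m_{D^-\varphi}(\e)+m_{D^+\varphi}(-\e)=m_{D\varphi}(0)+O(\e).
\]
Letting $\e\to0$ along the chosen sequence, we find
\[
N\int g\varphi\,dV\le\Big(1+\frac1{8\tau}\Big)\frac n4\int\psi_0\,L_E\varphi\,dV.
\]
Since $\tau\ge n$, the positive factor on the right is less than $N$ for every $E$. Hence $L_E\psi_0\ge g$.

For small $\delta$ the mollification $g^\delta$ is at least $g-1$ on $\overline\Omega$. Then
\[
\psi=\psi_0^\delta+|x|^2-\sup_\Omega|x|^2
\]
is smooth near $\overline\Omega$, belongs to $\cS_g(\Omega)$, and satisfies $-C\le\psi\le0$. By homogeneity we obtain, for every $0\le g\in C_0^\infty(G)$, such a function with $-C\|g\|_{L^s(G)}\le\psi\le0$.

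For general $g\ne0$, extend it by zero and write it as a series of continuous functions with compact support in $G$, whose $L^s$ norms add up to less than $2\|g\|_{L^s}$. Majorize the absolute values of the terms by smooth functions. This gives $0\le g_j\in C_0^\infty(G)$ with $g\le\sum g_j$ almost everywhere and $\sum\|g_j\|_{L^s}\le3\|g\|_{L^s}$. The series of the corresponding functions $\psi_j$ converges uniformly on $\overline\Omega$, and its sum has the required properties.
\end{proof}

\section{The minimum principle and the Dirichlet problem}

\begin{proof}[Proof of Theorem \ref{thm:min}]
Apply Proposition \ref{prop:barrier} with $g=(f/n!)^{1/n}$ and $s=np>2n+1$. By Lemma \ref{lem:sub} and \eqref{eq:super},
\[
(\triangle(v+\psi))^n\ge(\triangle v)^n+f\,dV\ge(\triangle u)^n.
\]
Since $\psi\le0$, Proposition \ref{prop:comp} gives $u\ge v+\psi\ge v-C\|f\|_{L^p}^{1/n}$.

To prove sharpness, we may assume after a left translation that $0\in\Omega$. Let $\Theta$ be the restriction of $c(|z|^4+|w|^2)$ to $\HH$, that is,
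\[
\Theta=c\left(|x|^4+t^2+\ell(z,z)^2\right),
\]
with $c>0$ so small that $\Theta\le e^{-2}$ on $\overline\Omega$. For $0<\e<e^{-2}$ put
\[
u_\e=-\log\left(-\log(\Theta+\e)\right).
\]
The logarithm of a sum of squared moduli of holomorphic functions is plurisubharmonic, and $a\mapsto-\log(-a)$ is convex and increasing for $a<0$. So $u_\e$ is smooth and PSH near $\overline\Omega$ by Lemma \ref{lem:split}.

The polynomial $\Theta$ is homogeneous of degree $4$ under the dilations of $\HH$ and is comparable to $\|\xi\|^4$. Hence $|X_a\Theta|\le C\Theta^{3/4}$ and $|X_aX_b\Theta|\le C\Theta^{1/2}$. Since $a|\log a|$ increases on $(0,1/e)$,
\begin{equation}\label{eq:example}
|\Hess(u_\e)|\le\frac{C\,\Theta^{1/2}}{(\Theta+\e)\,|\log(\Theta+\e)|}\le\frac C{\Theta^{1/2}\,|\log\Theta|}.
\end{equation}
Thus $(\triangle u_\e)^n\le f_0\,dV$ for all $\e$, where $f_0=C'\Theta^{-n/2}|\log\Theta|^{-n}$. In polar coordinates for the gauge, the integral of $f_0^{2+1/n}$ near the origin is at most a multiple of $\int_0^{1/2}r^{-1}|\log r|^{-2n-1}dr$. So $f_0\in L^{2+1/n}(\Omega)$. On $\partial\Omega$ we have $u_\e\ge-M$ with $M$ independent of $\e$, whereas $u_\e(0)\to-\infty$. The functions $u=u_\e+M$ and $v=0$ show that no constant exists for $p\le2+\frac1n$.
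\end{proof}

\begin{rem}
By \eqref{eq:example} the energies $\cE_\Omega(u_\e)$ are bounded. Hence the unbounded function $-\log(-\log\Theta)$ belongs to $\cD(\Omega)$. On the other hand, condition (c) implies $\cD\subset L^n_{\rm loc}$. So for $n\ge2$ the PSH function $-|q_0|^{-2}$ does not belong to $\cD(\HH)$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm:dir}]
Uniqueness and the stability estimate follow from Theorem \ref{thm:min} with $f=|f_1-f_2|$.

For existence, suppose first that $f=n!\,g^n$ with $0\le g\in C^\infty(\HH)$. Let $v\in\cP(\Omega)\cap C(\overline\Omega)$ equal $-\varphi$ on $\partial\Omega$. Put $h=-v-\varrho$, with $\varrho$ as in Section 3, and $u=P_gh$. Then $u=\varphi$ on $\partial\Omega$. The maximum principle for $u+v$ gives $u\le-v<h$ in $\Omega$. By Proposition \ref{prop:env}, $u$ solves the problem.

For general $f$, choose smooth $g_j\ge0$ converging to $(f/n!)^{1/n}$ in $L^{np}(\Omega)$. Then $n!\,g_j^n\to f$ in $L^p(\Omega)$. By stability the corresponding solutions converge uniformly on $\overline\Omega$, and their limit solves the problem.

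Finally, let $f_0$ and $u_\e$ be as in the preceding proof. If a bounded PSH function $u$ satisfied $(\triangle u)^n=f_0\,dV$, Proposition \ref{prop:comp} would give $u\le u_\e+M+\sup u$ for all $\e$. Then $u(0)=-\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:abp}]
Let $g_0=\det(-\Hess(w))^{1/n}$ where $\Hess(w)\le0$, and $g_0=0$ elsewhere. This function is continuous. Writing $A=EE^*$ and using \eqref{eq:amgm}, we see that $ng_0\le g$ almost everywhere. Let $\psi\in\cS_{g_0}(\Omega)$ be given by Proposition \ref{prop:barrier}.

Fix an open set $G\Subset\Omega$ and $\delta>0$. By Lemma \ref{lem:sub} (2), and by adding a small multiple of $|x|^2$, we find a smooth PSH function $\psi'$ near $\overline G$ with $|\psi'-\psi|\le\delta$ and $\det\Hess(\psi')>g_0^n$. At an interior maximum of $w+\psi'$ we would have $0\le\Hess(\psi')\le-\Hess(w)$, and hence $\det\Hess(\psi')\le g_0^n$. So the maximum over $\overline G$ is attained on $\partial G$. This gives
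\[
\max_{\overline G}w\le\max_{\partial G}w+C\|g\|_{L^s}+2\delta.
\]
Let $\delta\to0$ and let $G$ exhaust $\Omega$.
\end{proof}

\end{document}
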